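\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Comp}{\mathbb C}
\newcommand{\Real}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Leb}{\mathcal L}
\newcommand{\be}{\mathbf e}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Level repulsion on finite tree-strips]{Level repulsion in the Anderson model on finite tree-strips}
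\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Anderson model with Cauchy potential on the product of a finite regular tree and a finite graph. On the tree alone, Aizenman and Warzel proved Poisson statistics of eigenvalues at every disorder. We prove that on strips of every width $m\geq2$ the statistics undergo a transition. At fixed weak disorder, in the middle of the spectrum, the eigenvalues repel each other and their number variance grows at least linearly, so that the statistics are neither Poisson nor Wigner--Dyson. At strong disorder, or at large energy, they are Poisson.
\end{abstract}

\maketitle

\section{Introduction}

Let $(B_k)_{k\geq0}$ be finite graphs of bounded degree with $\abs{B_k}\to\infty$. The Anderson model on $B_k$ is the random matrix
$$H_k^\omega=H_k^0+V_\omega,$$
where $H_k^0$ is the adjacency matrix and $V_\omega$ is multiplication by independent random variables $\omega(x)$, $x\in B_k$, with a common bounded density $\gamma$. Its eigenvalues $e_i^{\omega,k}$ have mean spacing of order $\abs{B_k}^{-1}$. To see individual eigenvalues near an energy $e$, one forms the point process
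\begin{equation}\label{xi}
\xi_k^{\omega,e}=\sum_{i=1}^{\abs{B_k}}\delta\big(\abs{B_k}(e_i^{\omega,k}-e)\big).
\end{equation}
Its limit is expected to detect the Anderson transition: localized eigenfunctions should give a Poisson process, and extended eigenfunctions should give level repulsion.

Poisson limits were established by Molchanov \cite{M} in one dimension and by Minami \cite{Mi} in the localized regime on $\mathbb Z^d$. It is natural to look for the transition in hierarchical systems, in which $B_{k+1}$ consists of several copies of $B_k$ joined by a coupling of bounded rank. The results on the standard examples are all on the Poisson side. For the hierarchical Anderson model, where $H_k^0$ is Dyson's hierarchical Laplacian, Kritchevski \cite{K} proved Poisson statistics at any disorder in spectral dimension less than one. Von Soosten and Warzel \cite{SW1} extended this to all spectral dimensions for a class of densities that includes the Cauchy law. On finite regular trees, Aizenman and Warzel \cite{AW} proved Poisson statistics at any disorder and almost every energy, again for a class that includes the Cauchy law. Their result holds even where the infinite tree has absolutely continuous spectrum.

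Random matrix statistics have been proved for systems whose parts are much more strongly connected. Examples are the ultrametric ensemble \cite{SW2}, antitrees \cite{Sa} and, in a recent preprint, the Anderson model on random regular graphs \cite{O}.

We show that couplings of bounded rank are enough for a transition. We take for $B_k$ the product of a regular tree of depth $k$ and a finite graph with $m\geq2$ vertices, and for $\gamma$ a Cauchy density. The simplest case is a pair of binary trees joined by rungs. For weak disorder, independent of $k$, and for every $e$ in an interval, we prove that
\begin{align*}
\limsup_{k\to\infty}\Exp\big[\xi_k^{\omega,e}(A)(\xi_k^{\omega,e}(A)-1)\big]&\leq C\Leb(A)^{2+\beta},\\
\liminf_{k\to\infty}\Var\xi_k^{\omega,e}(A)&\geq c\Leb(A)\qquad\text{if }\Leb(A)\geq1.
\end{align*}
Here $A$ is an interval, $\Leb$ is Lebesgue measure and $\beta>0$. The first bound excludes the Poisson process and the second excludes the sine processes. For strong disorder or large $\abs e$ the limit is Poisson.

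Repulsion together with a linear number variance is what physicists predict at an Anderson critical point; see \cite{Sh}, and \cite{MG} for numerical work on a hierarchical model. Here it occurs on a whole interval of energies. We know of no earlier proof of such statistics for a nearest neighbor Anderson model of bounded degree at fixed disorder.

The closest earlier work is \cite{AW}. There the Poisson limit follows from the fact that typical eigenfunctions are much smaller than $\abs{B_k}^{-1/2}$ at the root. We prove that for $m\geq2$ they are of order $\abs{B_k}^{-1/2}$. A phase with this property was predicted by Tikhonov and Mirlin \cite{TM} (see also \cite{STM}) in the sigma model, which describes a large number of orbitals per vertex. Our result shows that two orbitals suffice. The infinite tree-strip has absolutely continuous spectrum at weak disorder \cite{FHH,KS}, but, as the case $m=1$ shows, this does not determine the finite volume statistics, and we do not use it.

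The mechanism is as follows. Let $K$ be the branching number. Without disorder there are $m$ uncoupled channels, and in each of them the Green function decays along a branch at the rate $\log\sqrt K$. This is the borderline rate for Poisson statistics. Disorder of strength $\sigma$ increases the rate by $O(\sigma)$, which decides the matter when $m=1$. When $m\geq2$, it also couples the channels. In a finite tree their amplitudes fluctuate strongly, and a wave can follow whichever channel is currently the best. We show that this lowers the rate by at least $c/\log^2(1/\sigma)$, which is much larger than $\sigma$. A logarithmic response of Lyapunov exponents to weak coupling was discovered by Daido \cite{D}; see \cite{GG} for a rigorous result on positive $2\times2$ matrices. Our matrices are not identically distributed and their laws are not explicit, so we use a different argument, based on a strict form of Jensen's inequality.

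Section 2 contains the probabilistic tools. In section 3 we define the model, state the results precisely and treat weak disorder. The Poisson regime is treated in the appendix.

\section{Probabilistic preliminaries}

\subsection{Cauchy averages}
Throughout the paper,
$$\gamma(s)=\frac1\pi\frac{\sigma}{s^2+\sigma^2},\qquad\sigma>0.$$
A random variable $X$ is \emph{Cauchy with parameter} $w\in\Comp$ if it is Cauchy with center $\re w$ and scale $\abs{\im w}$. In that case $\Prob\set{\abs X>s}\leq C\abs w/s$. For $\omega$ with density $\gamma$, the Poisson formula gives
\begin{equation}\label{logmean}
\Exp\log\abs{\omega-\zeta}=\log\max\set{\abs{\zeta+i\sigma},\abs{\zeta-i\sigma}},\qquad\zeta\in\Comp.
\end{equation}
The next lemma is a form of Lloyd's observation \cite{L} that averaging replaces the potential by $-i\sigma$.

\begin{lem}\label{lloyd}
Let $M$ be a finite complex symmetric matrix with $\im M\leq0$. Let $V$ be diagonal, with independent entries of density $\gamma$ on a set $S$ of indices and zero entries elsewhere. Assume that $\wh M=M-i\sigma1_S$ is invertible.
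\begin{enumerate}
\item For every row $a$ and column $b$,
$$\Exp\log\abs{a(M+V)^{-1}b}\geq\log|a\wh M^{-1}b|.$$
\item Suppose that $M$ is real and $S$ contains all indices. For every real matrix $R\geq0$, the variable $\tr R(M+V)^{-1}$ is Cauchy with parameter $\tr R\wh M^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $a(M+V)^{-1}b=P/Q$, where $P$ and $Q=\det(M+V)$ are affine in each variable. Replace the variables by $-i\sigma$ one at a time. By \eqref{logmean}, no replacement increases $\Exp\log\abs P$. Suppose that $Q$ vanishes at a value of the variable $\omega(x)$ in the open lower half-plane, the other variables being real or equal to $-i\sigma$. Taking imaginary parts shows that a null vector vanishes at $x$, so $Q$ vanishes identically in $\omega(x)$. Hence, by \eqref{logmean}, no replacement changes $\Exp\log\abs Q$. This proves (1).

For $s>0$, the function $\exp(is\tr R(M+V)^{-1})$ is bounded and holomorphic when all variables lie in the lower half-plane. The Poisson formula gives (2).
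\end{proof}

\subsection{Tame random variables}
A family $(X_\alpha)$ of nonnegative random variables is \emph{tame} if $\sup_\alpha\Exp X_\alpha^\lambda<\infty$ for some $\lambda\in(0,1]$. Sums, products and positive powers of tame families are tame, and no independence is needed for this. If $(X_{\alpha,n})$ is tame and $0<q<1$, then $\sum_{n\geq0}q^nX_{\alpha,n}$ is tame, because $s\mapsto s^\lambda$ is subadditive. We write
$$X_\alpha\prec Y_\alpha$$
if $X_\alpha\leq X'_\alpha Y_\alpha$ for a tame family $(X'_\alpha)$.

\begin{lem}\label{poly}
Let $P$ be a real polynomial in $n$ independent variables of density $\gamma$, affine in each of them. If some coefficient of $P$ has modulus $a>0$, then $\Exp\abs P^{-1/2}\leq C(n,\sigma)a^{-1/2}$.
\end{lem}

\begin{proof}
For real $b_0,b_1$ we have $\Exp\abs{b_0+b_1\omega}^{-1/2}\leq C\max(\abs{b_0},\abs{b_1})^{-1/2}$. Write $P=P_0+\omega_nP_1$ and integrate over $\omega_n$. Then apply induction to whichever of $P_0,P_1$ contains the given coefficient.
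\end{proof}

\subsection{A strict Jensen inequality}
Let $u$ be a random row vector in $\Comp^m$ with $\Exp\log^+\abs u<\infty$. We say that $u$ has \emph{Jensen center} $p\neq0$ if
$$\Exp\log\abs{uw}\geq\log\abs{pw}\qquad\text{for every column }w\in\Comp^m.$$
For $\sigma<1/3$ we put
\begin{equation}\label{Phi}
\eps=\frac1{\log(1/\sigma)},\qquad\Phi(u)=\frac1\eps\log\sum_{i=1}^m\abs{u_i}^\eps.
\end{equation}
Thus $\eps<1$, $\sigma^\eps=\exp(-1)$ and $0\leq\Phi(u)-\log\abs u\leq\eps^{-1}\log m$.

Let $\nu(u)$ be the probability vector proportional to $(\abs{u_i}^\eps)_i$. Write $\nu=\nu(p)$ and $X_i=\log\abs{u_i/p_i}$. Then
\begin{equation}\label{entropy}
\Phi(u)-\Phi(p)=\sum_i\nu_iX_i+\frac D\eps,\qquad D=\sum_i\nu_i\log\frac{\nu_i}{\nu_i(u)},
\end{equation}
where the sums run over the indices with $p_i\neq0$. The relative entropy $D$ is nonnegative. If $u$ has Jensen center $p$, then also $\Exp X_i\geq0$, and so
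\begin{equation}\label{jensen}
\Exp\Phi(u)\geq\Phi(p).
\end{equation}
We need a quantitative improvement when the direction of $u$ fluctuates.

\begin{lem}\label{gain}
Let $u$ have Jensen center $p$, where $p_j=1$ and $\max_i\abs{p_i}\leq2$. Suppose that for some $i\neq j$ and $\delta\in(0,1)$,
\begin{equation}\label{fluct}
\Prob\set{\abs{u_i/u_j-p_i}\geq\delta(\abs{p_i}+\sigma)}\geq\delta.
\end{equation}
Then $\Exp\Phi(u)\geq\Phi(p)+c\eps$, where $c>0$ depends only on $m$ and $\delta$.
\end{lem}

\begin{proof}
Note that $\nu_j\geq1/(2m)$.

\emph{Case 1: $\abs{p_i}<\delta\sigma/4$.} On the event in \eqref{fluct}, $\abs{u_i/u_j}\geq3\delta\sigma/4\geq3\abs{p_i}$. Therefore
$$\frac{\nu_i(u)}{\nu_j(u)}-\frac{\nu_i}{\nu_j}\geq(1-3^{-\eps})(3\delta\sigma/4)^\eps\geq c\eps.$$
Since $\nu_j\geq1/(2m)$, this forces $\norm{\nu(u)-\nu}_1\geq c\eps$. By Pinsker's inequality $D\geq c\eps^2$ on this event, and \eqref{entropy} gives the claim.

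\emph{Case 2: $\abs{p_i}\geq\delta\sigma/4$.} Now $\nu_i\geq c$ as well. Let $a=u_j$ and $b=u_i/p_i$. The Jensen property gives $\Exp\log\abs{(a+b)/2}\geq0$. On the event in \eqref{fluct} we have $\abs{a-b}\geq\delta\abs a$, and hence $\abs{a-b}\geq\delta\abs{a+b}/3$. The parallelogram law now gives
\begin{equation}\label{cosh}
\Exp\big[X_i+X_j+\log\cosh(X_i-X_j)\big]=\Exp\log\frac{\abs a^2+\abs b^2}2\geq\delta\log\Big(1+\frac{\delta^2}9\Big).
\end{equation}
Put $f_s(y)=\log(s\exp y+1-s)-sy$. By the chain rule for relative entropy,
$$D\geq(\nu_i+\nu_j)f_s(\eps(X_i-X_j)),\qquad s=\nu_i/(\nu_i+\nu_j).$$
The function $s\mapsto f_s(y)$ is concave and vanishes at $0$ and $1$, and $f_{1/2}(y)=\log\cosh(y/2)$. Moreover, $\log\cosh(\lambda y)\geq\lambda^2\log\cosh y$ for $0\leq\lambda\leq1$. It follows that
$$D\geq\tfrac12\eps^2\min(\nu_i,\nu_j)\log\cosh(X_i-X_j).$$
All terms of \eqref{entropy} have nonnegative expectation. Hence $\Exp\Phi(u)-\Phi(p)$ is at least $c\eps$ times the left side of \eqref{cosh}.
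\end{proof}

\section{Eigenvalue statistics on finite tree-strips}

\subsection{The model and its resolvent}
Fix an integer $K\geq2$. Let $\mathbb T_k$ be the tree with root $o$ in which all leaves are at distance $k$ from $o$ and every other vertex has $K$ children. The \emph{height} of a vertex $t$ is $k-\operatorname{dist}(t,o)$.

Let $F$ be a connected graph on $\set{1,\dots,m}$, $m\geq2$. We assume that its adjacency matrix $H_F$ has simple eigenvalues $a_1<\dots<a_m$ and that the interval
$$J=(a_m-2\sqrt K,\ a_1+2\sqrt K)$$
is nonempty. The path with $m$ vertices, which gives the usual strip of width $m$, satisfies these assumptions for all $m,K\geq2$. For $m=2$, $J$ is the interval $\abs e<2\sqrt K-1$.

We take $B_k=\mathbb T_k\times F$, the Cartesian product. Its degrees are at most $K+m$, and $\abs{B_k}$ is comparable to $K^k$. The set $[t]=\set t\times F$ is the \emph{slice} of $t$, and $B(t)$ is the union of the slices of $t$ and of its descendants.

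For $B\subset B_k$, let $H_B$ be the restriction of $H_k^\omega$ to $B$, let $G_B(z)=(H_B-z)^{-1}$, and let $G_k=G_{B_k}$. When the argument $z$ is omitted it is the real energy $e$, at which all these inverses exist almost surely. We write $G_B(x,t)$ for the row $(G_B(x,y))_{y\in[t]}$, and $G_B(t,t')$ for the analogous $m\times m$ block. Let $V_t$ be the potential on $[t]$. By the Schur complement formula, the real symmetric matrices $\Gamma(t)=G_{B(t)}(t,t)$ satisfy
\begin{equation}\label{schur}
\Gamma(t)^{-1}=H_F+V_t-e-\sum_{t'\text{ child of }t}\Gamma(t').
\end{equation}

Let $x=(t_h,i)$, where $t_h$ has height $h$, and let $t_{h+1},\dots,t_k=o$ be the ancestors of $t_h$. Put $\Gamma_r=\Gamma(t_r)$. For $r>h$,
$$\Gamma_r=(W_r-\Gamma_{r-1})^{-1},\qquad W_r=H_F+V_{t_r}-e-\sum_{\substack{t\text{ child of }t_r\\t\neq t_{r-1}}}\Gamma(t).$$
Let $\cF_r$ be generated by the potential in $B(t_r)$. Then $W_r$ is independent of $\cF_{r-1}$. We define rows $v_r=v_r(x)$ by letting $v_{h-1}$ be the $i$th coordinate vector and $v_r=v_{r-1}\Gamma_r$. For $h\leq r\leq k$, the resolvent identity gives
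\begin{equation}\label{factor}
G_{B(t_r)}(x,t_r)=\pm v_r,\qquad G_k(x,y)=\pm v_{r-1}G_k(t_r,y)\quad\text{for }y\notin B(t_{r-1}).
\end{equation}
The signs are deterministic, and for $r=h$ there is no restriction on $y$.

\subsection{Density of states}
Let $N_k(U)$ be the number of eigenvalues of $H_k^\omega$ in $U$. Lloyd's formula $\Exp G_k(z)=(H_k^0-z-i\sigma)^{-1}$, $\im z>0$, shows that
\begin{equation}\label{dos}
\Exp N_k(U)=\abs{B_k}\int_U\eta_k(s)\,ds,
\end{equation}
where $\eta_k$ is the convolution of $\gamma$ with the normalized eigenvalue counting measure of $H_k^0$. These measures are supported in $[-K-m,K+m]$. Removing $[o]$ from $B_{k+1}$ leaves $K$ copies of $B_k$, so by interlacing their consecutive distribution functions differ by $O(K^{-k})$. Hence $\eta_k$ converges uniformly to a continuous, strictly positive function $\eta$, the density of states. The $\eta_k$ are also bounded below on bounded sets, uniformly in $k$.

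We shall use the estimates of Wegner and Minami in the following form \cite{Mi,GV,BHS}. If $N$ is the number of eigenvalues of $H_B$ in an interval $U$, then
\begin{equation}\label{minami}
\Exp\big[N(N-1)\cdots(N-n+1)\big]\leq\big(\pi\norm\gamma_\infty\abs B\Leb(U)\big)^n,\qquad n\geq1.
\end{equation}
In particular, the eigenvalues are almost surely simple.

\begin{lem}\label{apriori}
Uniformly in $k$, $B\subset B_k$, $x,y\in B$ and $e\in\Real$,
$$\Prob\set{\abs{G_B(x,y)}>s}\leq\frac C{\sigma s},\qquad\norm{G_B\delta_x}^2\prec\abs B.$$
\end{lem}

\begin{proof}
The first bound follows from Lemma \ref{lloyd}(2) by polarization. For the second, let $\kappa=\abs B^{-1}s^{-1/2}$. By \eqref{minami}, there is an eigenvalue within $\kappa$ of $e$ with probability $O(s^{-1/2})$. If there is none, then $\norm{G_B\delta_x}^2\leq2\kappa^{-1}\im G_B(x,x;e+i\kappa)$, and the right side has mean at most $2/(\kappa\sigma)$. Thus $\Prob\{\norm{G_B\delta_x}^2>s\abs B\}=O(s^{-1/2})$.
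\end{proof}

\subsection{Fine eigenvalue statistics}
The following is our main result.

\begin{thm}\label{main}
Let $I\subset J$ be a compact interval. There is $\sigma_0>0$ such that for every $0<\sigma<\sigma_0$ there are constants $\beta,c,C>0$ with the following properties.
\begin{enumerate}
\item For every $e\in I$ and every bounded interval $A$,
$$\limsup_{k\to\infty}\Exp\big[\xi_k^{\omega,e}(A)(\xi_k^{\omega,e}(A)-1)\big]\leq C\Leb(A)^{2+\beta}.$$
\item For every $e\in I$ and every bounded interval $A$ with $\Leb(A)\geq1$,
$$\liminf_{k\to\infty}\Var\xi_k^{\omega,e}(A)\geq c\Leb(A).$$
\item For every $k$, every interval $U\subset I$ and every $s\geq1$, the expected number of eigenvalues in $U$ whose normalized eigenfunction $\psi$ violates
$$s^{-1}\leq\abs{B_k}\sum_{y\in[o]}\abs{\psi(y)}^2\leq s$$
is at most $Cs^{-\beta}\,\Exp N_k(U)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{limit}
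For $e\in I$ and $0<\sigma<\sigma_0$, the processes $\xi_k^{\omega,e}$ are tight and every subsequential limit $\xi$ has intensity $\eta(e)\Leb$. No such limit is Poisson, a mixture of Poisson processes, or infinitely divisible. No such limit is a rescaled GOE bulk process or a finite independent superposition of such processes.
\end{cor}

\begin{proof}
By \eqref{minami}, the sequence is tight and the first two moments of interval counts pass to the limit. The intensity is given by \eqref{dos}. By (1), $\Var\xi(A)<\Exp\xi(A)$ for short intervals $A$, which is impossible in the first three classes. In the remaining classes the number variance grows logarithmically, contrary to (2).
\end{proof}

The other side of the transition is proved in the appendix by standard methods.

\begin{thm}\label{poisson}
If $\sigma>0$ and $\abs{e+i\sigma}>2(K+m)^2K^{12}$, then $\xi_k^{\omega,e}$ converges to the Poisson process of intensity $\eta(e)\Leb$.
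\end{thm}

\emph{Remarks on Theorems \ref{main} and \ref{poisson}:} The statistics change both when $\sigma$ increases at fixed $e\in J$ and when $\abs e$ increases at fixed small $\sigma$. We do not locate the boundary between the two regimes, determine the optimal $\beta$, or prove that the limit in Corollary \ref{limit} is unique. The Cauchy law is used in an essential way in Proposition \ref{growth} below, and other single-site distributions are not covered.

We deduce Theorem \ref{main} from three propositions. In each of them $\sigma<\sigma_0$ is fixed, and the relation $\prec$ is uniform in $k$, the sites, the heights and $e\in I$. The first says that the Green function decays along a branch at a rate strictly less than $\log\sqrt K$.

\begin{prop}\label{growth}
There is $q\in(0,1)$ such that, for $x\in B_k$ of height $h$,
$$K^r\abs{v_r}^2\prec q^{k-r}K^k\abs{v_k}^2,\qquad h-1\leq r\leq k.$$
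\end{prop}

The second compares a column of the resolvent with its value at the root.

\begin{prop}\label{root}
For $x\in B_k$, $\ \norm{G_k\delta_x}^2\prec K^k\abs{G_k(x,o)}^2$.
\end{prop}

The third bounds the tunneling amplitude between two sites from below. Call $x,y\in B_k$ \emph{unrelated} if their tree vertices are distinct and neither is an ancestor of the other. For such a pair let $B'=B_k\setminus\set{x,y}$, and let $c_x,c_y$ be the indicator functions of the neighbors of $x$ and of $y$. Let $M(z)$ be the $2\times2$ matrix with entries $\langle c_{x'},G_{B'}(z)c_{y'}\rangle$, where $x',y'\in\set{x,y}$. The restriction of $G_k(z)$ to $\set{x,y}$ is
\begin{equation}\label{krein}
\cG_{xy}(z)=\big(\diag(\omega(x),\omega(y))-z-M(z)\big)^{-1}.
\end{equation}
Put $\varphi_x=\delta_x-G_{B'}(e)c_x$ and $\varphi_y=\delta_y-G_{B'}(e)c_y$. None of $M$, $\varphi_x$, $\varphi_y$ depends on $\omega(x)$ or $\omega(y)$.

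\begin{prop}\label{tunnel}
For unrelated $x,y\in B_k$, $\ \norm{\varphi_x}\norm{\varphi_y}\prec K^k\abs{M_{xy}(e)}$.
\end{prop}

\subsection{Proof of Proposition \ref{growth}}
In this subsection we use coordinates in a real orthonormal eigenbasis $\be_1,\dots,\be_m$ of $H_F$, also in the definition \eqref{Phi} of $\Phi$. In Steps 1--4, $\sigma$ is small, and $c$, $C$ and the constants in $O(\cdot)$ depend only on $K$, $F$ and $I$.

\medskip
\emph{Step 1: the averaged system.}
Let $\wh\Gamma_r$ and $\wh W_r$ be obtained from $\Gamma_r$ and $W_r$ by setting all values of the potential equal to $-i\sigma$. By \eqref{schur} these matrices are diagonal, and the $j$th entry of $\wh\Gamma_r$ is an iterate of the map
$$\zeta\mapsto(a_j-e-i\sigma-K\zeta)^{-1}.$$
The second iterate of this map sends the closed upper half-plane into a compact subset of the open one. It is therefore a strict contraction in the hyperbolic metric. Hence, uniformly in $e\in I$,
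$$\wh\Gamma_r\to Z=\diag(\zeta_j),\qquad\wh W_r\to\wh W=Z+Z^{-1},$$
where $\zeta_j$ is the fixed point with $\im\zeta_j>0$. The fixed point equation gives $\abs{\zeta_j}^2\leq1/K$ and
\begin{equation}\label{zeta}
\zeta_j=K^{-1/2}\exp(i\theta_j)+O(\sigma),\qquad2\sqrt K\cos\theta_j=a_j-e,\qquad0<\theta_j<\pi.
\end{equation}
Since $I\subset J$ is compact and the $a_j$ are distinct, $\sin\theta_j\geq c$ and $\abs{\sin(\theta_l-\theta_j)}\geq c$ for $l\neq j$.

Put $\wh g=(Z^{-1}-Z)^{-1}=\diag(\wh g_j)$ and $\im\wh W=\diag(y_j)$. From \eqref{zeta} we get $c\leq\abs{\wh g_j}\leq C$ and
$$y_j\wh g_j=-\frac{K-1}{(K-1)\cot\theta_j-i(K+1)}+O(\sigma).$$
Consequently
\begin{equation}\label{dlj}
d_{lj}=(y_l\wh g_l-y_j\wh g_j)/\wh g_l\quad\text{satisfies}\quad\abs{d_{lj}}\geq c\quad\text{for }l\neq j.
\end{equation}

We choose $r_0=r_0(\sigma)$, to be enlarged below, such that $\|\wh W_r-\wh W\|\leq\sigma^2$ for $r\geq r_0$. By Lemma \ref{lloyd}(2) and independence,
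\begin{equation}\label{marginal}
\tr RW_r\text{ is Cauchy with parameter }\tr R\wh W_r\quad\text{for real }R\geq0.
\end{equation}
In particular $\Prob\set{\norm{W_r}>s}\leq C/s$ for $r\geq r_0$.

\medskip
\emph{Step 2: a change of variables.}
For $r\geq h$ put
$$g_r=(Z^{-1}-\Gamma_r)^{-1},\qquad u_r=v_rg_rZ^{-1}=v_{r-1}(\Gamma_r^{-1}-Z)^{-1}.$$
Let $\Delta=W_{r+1}-\wh W$ and $b=(g_r^{-1}+\Delta)^{-1}=(\Gamma_{r+1}^{-1}-Z)^{-1}$. Then
\begin{equation}\label{recursion}
u_{r+1}=u_rZ(1+\Delta g_r)^{-1}=u_rZ(1-\Delta b),\qquad g_{r+1}=Z+ZbZ.
\end{equation}
The matrices $\Gamma_r$ are real, $\im Z\geq c$ and $\im Z^{-1}\leq-c$. Hence $\norm{g_r}\leq C$ and $\norm b\leq C$. It follows that
\begin{gather}
\big|\log\abs{u_{r+1}}-\log\abs{u_r}\big|\leq C+\log(1+\norm{W_{r+1}}),\label{increment}\\
\abs{u_r}\leq C\abs{v_r},\qquad\abs{v_r}\leq C(1+\norm{\Gamma_r})\abs{u_r}.\label{uv}
\end{gather}
Let
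$$Y_r=\Phi(u_r)+\tfrac r2\log K,\qquad\ell=\lceil5/\eps\rceil.$$
In the next two steps we prove that
\begin{equation}\label{drift}
\Exp[Y_{r+\ell}\mid\cF_r]\geq Y_r+c\eps,\qquad\max(r_0,h)\leq r\leq k-\ell.
\end{equation}

\medskip
\emph{Step 3: reduction to one random matrix.}
We condition on $\cF_r$. Let $1\leq n\leq\ell$ and $W=W_{r+n}$. Let $u$ be obtained from $u_{r+n}$ by replacing $W_{r+1},\dots,W_{r+n-1}$ with $\wh W_{r+1},\dots,\wh W_{r+n-1}$. Let $\wh u$ be obtained by also replacing $W$ with $\wh W_{r+n}$.

Up to sign, $u_{r+n}$ is the $(x,t_{r+n})$ block of the inverse of $H_{B(t_{r+n})}-e-Z$, where $Z$ acts on the top slice only. This matrix has nonpositive imaginary part. It is almost surely invertible after the replacements, because the Schur complements at $t_{r+1},\dots,t_{r+n}$ then have negative definite imaginary part. So Lemma \ref{lloyd}(1) and \eqref{jensen} show that
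\begin{equation}\label{replace}
\Exp\Phi(u_{r+n})\geq\Exp\Phi(u),\qquad u\text{ has Jensen center }\wh u.
\end{equation}
By \eqref{recursion},
\begin{equation}\label{defect}
u=\wh u(1+\Delta g)^{-1},\qquad\text{where now }\Delta=W-\wh W_{r+n},
\end{equation}
and $g$ is $\cF_r$-measurable: it is the matrix $b$ of the last step, evaluated after all the replacements.

If all the $\wh W_{r+i}$ were equal to $\wh W$, then \eqref{recursion} would give
$$\wh u=u_rZ^n,\qquad g=\wh g+Z^{n-1}(g_r-\wh g)Z^{n-1}.$$
We have $K^{-\ell}\leq\sigma^3$, $\norm{g_r}\leq C$ and $\Phi(u_rZ^n)\geq\Phi(u_r)+n\log\min_j\abs{\zeta_j}$. For fixed $\sigma$, the function $\Phi-\log\abs\cdot$ is continuous on projective space. By continuity we can therefore enlarge $r_0(\sigma)$ so that, for all values of $u_r$ and $g_r$,
\begin{gather}
\abs{\wh u-u_rZ^n}\leq\sigma^2\abs{u_rZ^n},\qquad\norm{g-\wh g}\leq\sigma^2\quad\text{if }n\geq\ell-1,\label{close}\\
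\Phi(\wh u)\geq\Phi(u_r)-\tfrac n2\log K-Cn\sigma.\label{loss}
\end{gather}
For $n=1$, \eqref{replace} and \eqref{loss} give $\Exp[Y_{r+1}\mid\cF_r]\geq Y_r-C\sigma$. Also $\ell\sigma=o(\eps)$ as $\sigma\to0$. Thus \eqref{drift} will follow if we find an $\cF_r$-measurable choice of $n\in\set{\ell-1,\ell}$ for which
\begin{equation}\label{goal}
\Exp\Phi(u)\geq\Phi(\wh u)+c\eps.
\end{equation}

\medskip
\emph{Step 4: the direction of $u$ fluctuates.}
Let $u_{r,j}$ and $u_{r,l}$ be the coordinates of $u_r$ of largest and second largest modulus, and let $\rho=\abs{u_{r,l}/u_{r,j}}\leq1$. We divide both $u$ and $\wh u$ by $\wh u_j$, which does not affect \eqref{goal}, and denote the normalized $\wh u$ by $p$. By \eqref{close},
\begin{equation}\label{p}
p_j=1,\qquad p_i=\frac{u_{r,i}}{u_{r,j}}\Big(\frac{\zeta_i}{\zeta_j}\Big)^n+O(\sigma^2).
\end{equation}
Since $\abs{\zeta_i/\zeta_j}^n=1+O(\ell\sigma)$, we have $\abs{p_i}\leq\min(2,2\rho+\sigma)$ for $i\neq j$. We claim that $n$ and a column $w$ can be chosen so that
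\begin{equation}\label{claim}
pw=0,\qquad\abs w\leq3,\qquad\Prob\set{\abs{p\Delta gw}\geq c(\rho+\sigma)}\geq c.
\end{equation}

Suppose first that $\rho<\sigma$. Here we use the potential on the slice $[t_{r+n}]$, with $n=\ell$. Choose a vertex of $F$ whose delta function has a coordinate column $\chi$ with $\chi_j\neq0$. Since $F$ is connected and $m\geq2$, $\chi$ is not an eigenvector of $H_F$. So $\chi_i\neq0$ for some $i\neq j$. Take $w=\be_i-p_i\be_j$. Then $p\Delta gw$ is an affine function of the potential at the chosen site of $[t_{r+n}]$, with slope
$$(p\chi)(\chi^Tgw)=\chi_j\chi_i\wh g_i+O(\sigma).$$
Since $\Prob\set{\abs{\omega-\zeta}\geq\sigma}\geq1/2$ for every $\zeta\in\Comp$, we obtain \eqref{claim}.

Suppose next that $\rho\geq\sigma$. Here we use the fluctuations of the side branches, which are of order one. By \eqref{p}, passing from $n=\ell-1$ to $n=\ell$ changes the argument of $p_l$ by $\theta_l-\theta_j+O(\sigma)$. In view of \eqref{dlj}, one of the two choices gives
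$$\abs{\im(p_ld_{lj})}\geq c\rho.$$
Fix that choice and take $w=\be_l-p_l\be_j$. Let $R$ be the symmetric part of the entrywise imaginary part of the matrix $\wh g_l^{\,-1}gwp$. This matrix equals $\be_l\be_j^T+O(\rho)$, so $\norm R\leq C\rho$. For every real symmetric $X$,
\begin{equation}\label{R}
\tr RX=\im\big(\wh g_l^{\,-1}pXgw\big).
\end{equation}
For $X=\im\wh W_{r+n}$ the right side is $\im(p_ld_{lj})+O(\sigma^2)$, and so has modulus at least $c\rho$.

Decompose $R/\rho=R_+-R_-$ into its positive and negative parts. By \eqref{marginal}, the variables $\tr R_\pm W$ are Cauchy with scales $s_\pm=-\tr(R_\pm\im\wh W_{r+n})$. We have just shown that $s_\pm\leq C$ and $\abs{s_+-s_-}\geq c$. Comparing the moduli of the two characteristic functions, we get for every $y\in\Real$
$$\Exp\abs{\exp\big(i(\rho^{-1}\tr RW-y)\big)-1}\geq\abs{\exp(-s_+)-\exp(-s_-)}\geq c.$$
Hence $\Prob\set{\abs{\tr RW-\rho y}\geq c\rho}\geq c$. By \eqref{R}, $\im(\wh g_l^{\,-1}p\Delta gw)$ differs from $\tr RW$ by a constant. This proves \eqref{claim} in the second case.

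By the tail bound for $W$, we may add the condition $\norm\Delta\leq C$ to the event in \eqref{claim}. Put $f=u-u_jp$. Equation \eqref{defect} reads $p=u+u\Delta g$, and multiplying it by $w$ gives
$$u_j\,p\Delta gw=-f(1+\Delta g)w.$$
So $\abs f\geq c(\rho+\sigma)\abs{u_j}$ with probability at least $c$. Since $f_j=0$ and $\abs{p_i}\leq2\rho+\sigma$, condition \eqref{fluct} holds for some $i\neq j$, with $\delta$ independent of $\sigma$. Lemma \ref{gain} gives \eqref{goal}. This proves \eqref{drift} for all $\sigma$ below some $\sigma_0>0$.

\medskip
\emph{Step 5: conclusion.}
From now on $\sigma<\sigma_0$ is fixed and constants may depend on it. By \eqref{increment},
$$\abs{Y_{r+1}-Y_r}\leq C+\log(1+\norm{W_{r+1}}).$$
The $W_r$ are independent, and by Lemma \ref{apriori} they have tails $O(1/s)$ for all $r$. Hence, for small $\lambda>0$, Taylor's formula and \eqref{drift} give
$$\Exp\big[\exp(-\lambda(Y_{r+\ell}-Y_r))\mid\cF_r\big]\leq1-c\lambda+C\lambda^2=:q_0<1$$
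in the range of \eqref{drift}. We iterate this over blocks of length $\ell$. At most $r_0+\ell$ steps are left over, and they contribute a bounded factor. Therefore
$$\Exp\exp(-\lambda(Y_k-Y_r))\leq Cq_0^{(k-r)/\ell},\qquad h\leq r\leq k.$$
This says that $K^r\abs{u_r}^2\prec q^{k-r}K^k\abs{u_k}^2$ with $q=q_0^{2/(\lambda\ell)}$. By \eqref{uv} and Lemma \ref{apriori}, we may replace $u$ by $v$. Finally, $\abs{v_{h-1}}\leq\abs{v_h}\,\|\Gamma_h^{-1}\|\prec\abs{v_h}$ by \eqref{schur}, which covers $r=h-1$. \qed

\subsection{Proofs of Propositions \ref{root} and \ref{tunnel}}
The first proof is a decomposition along a spine, in the spirit of \cite{LPP}.

\begin{proof}[Proof of Proposition \ref{root}]
Partition $B_k$ into $P_h=B(t_h)$ and the sets $P_r=B(t_r)\setminus B(t_{r-1})$, $h<r\leq k$. By \eqref{factor} and Lemma \ref{apriori}, $\abs{G_k(x,t_r)}\prec\abs{v_{r-1}}$. If $t$ is a child of $t_r$ with $x\notin B(t)$, then
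$$G_k(x,y)=-G_k(x,t_r)G_{B(t)}(t,y),\qquad y\in B(t).$$
Lemma \ref{apriori} and Proposition \ref{growth} thus give
$$\sum_{y\in P_r}\abs{G_k(x,y)}^2\prec K^r\abs{v_{r-1}}^2\prec q^{k-r}K^k\abs{v_k}^2.$$
Sum over $r$ and recall that $v_k=\pm G_k(x,o)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tunnel}]
We return to the coordinates given by the vertices of $F$. Let $t$ be the lowest common ancestor of the tree vertices of $x$ and $y$, and let $r$ be its height. Let $t',t''$ be the children of $t$ with $x\in B(t')$ and $y\in B(t'')$. Put $a=v_{r-2}(x)$ and $b=v_{r-2}(y)$. By \eqref{factor},
$$G_k(x,y)=\pm aG_k(t',t'')b^T,\qquad G_k(x,o)=\pm aG_k(t',o).$$
Lemma \ref{apriori} and Proposition \ref{root} give $\abs a,\abs b\prec1$ and
$$\abs{G_k(x,y)}\prec\abs a\abs b,\qquad\norm{G_k\delta_x}\prec K^{k/2}\abs a,\qquad\norm{G_k\delta_y}\prec K^{k/2}\abs b.$$
The entries of $\cG_{xy}(e)$ and of its inverse are tame, and $G_k(x,y)=M_{xy}(e)\det\cG_{xy}(e)$. Hence
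$$\abs{M_{xy}(e)}\prec\abs{G_k(x,y)}\prec\abs{M_{xy}(e)}.$$
Applying $H_k^\omega-e$ to $\varphi_x$ shows that
$$\varphi_x=(\omega(x)-e-M_{xx}(e))G_k\delta_x-M_{xy}(e)G_k\delta_y.$$
Therefore $\norm{\varphi_x}\prec K^{k/2}\abs a$, and likewise $\norm{\varphi_y}\prec K^{k/2}\abs b$. It remains to prove that
\begin{equation}\label{nocancel}
\abs a\abs b\prec\abs{aG_k(t',t'')b^T}.
\end{equation}

Let $S$ be the union of the slices of $t$ and of its neighbors in the tree, so that $\abs S\leq(K+2)m$. Condition on the potential outside $S$. This determines $a$ and $b$. The restriction of $G_k$ to $S$ is $(V_S+\Xi)^{-1}$, where $V_S$ is the potential on $S$ and the Schur complement $\Xi$ does not depend on $V_S$. The entries of $\Xi$ are tame. Since $\mathbb T_k$ is a tree, $\Xi+e$ differs from the adjacency matrix of $S$ only in the diagonal blocks of the neighbors of $t$. By Cramer's rule,
$$aG_k(t',t'')b^T=P/\det(V_S+\Xi),$$
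where $P$ is affine in each entry of $V_S$ and the determinant is tame.

Let $a_i$ and $b_j$ be coordinates of largest modulus. Let $\Pi$ be the path that goes from $(t',i)$ to $(t,i)$, follows a shortest path in $[t]$ to $(t,j)$, and ends at $(t'',j)$. Consider the coefficient in $P$ of the product of all variables in $S\setminus\Pi$. A cofactor does not involve the variables of its deleted row and column, so only the cofactor of the pair $(t',i),(t'',j)$ contributes. Its contribution is $a_ib_j$ times the corner cofactor of the matrix restricted to $\Pi$. That matrix is tridiagonal with off-diagonal entries $1$, so the coefficient is $\pm a_ib_j$. Lemma \ref{poly} gives $\abs a\abs b\prec\abs P$, and \eqref{nocancel} follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We choose $\sigma_0$ so that the three propositions hold on a compact neighborhood of $I$ in $J$.

\begin{proof}[Proof of (1)]
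Let $U=e+\abs{B_k}^{-1}A$. Let $e'$ be its midpoint, let $\kappa=\Leb(U)/2$, and put $z=e'+i\kappa$. For large $k$ the propositions apply at the energy $e'$, and we define $\varphi_x,\varphi_y$ at this energy. Since $\im(s-z)^{-1}\geq1/(2\kappa)$ for $s\in U$,
\begin{equation}\label{pairs}
\begin{split}
N_k(U)(N_k(U)-1)&\leq4\kappa^2\big[(\tr\im G_k(z))^2-\tr(\im G_k(z))^2\big]\\
&=4\kappa^2\sum_{x\neq y}\det\im\cG_{xy}(z),
\end{split}
\end{equation}
where $\cG_{xy}(z)$ is the restriction of $G_k(z)$ to $\set{x,y}$.

We use the exact value of the integral behind Minami's estimate \cite{Mi}. Let $L=\left(\begin{smallmatrix}a&b\\b&d\end{smallmatrix}\right)$ have $\im L>0$, and let the subscripts $1,2$ denote real and imaginary parts. Then
\begin{equation}\label{integral}
\iint\det\im\big(\diag(s,s')-L\big)^{-1}ds\,ds'=\pi^2\Big(\frac{a_2d_2-b_2^2}{a_2d_2+b_1^2}\Big)^{1/2}.
\end{equation}
Indeed, the integrand is $\det(\im L)\abs{(s-a)(s'-d)-b^2}^{-2}$. Integration in $s$ gives $\pi\det(\im L)/Q(s'-d_1)$, where
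$$Q(s)=a_2s^2+2b_1b_2s+a_2d_2^2+(b_1^2-b_2^2)d_2,$$
and $\int Q^{-1}=\pi[(a_2d_2-b_2^2)(a_2d_2+b_1^2)]^{-1/2}$.

The right side of \eqref{integral} is at most $\pi^2$. So every term of the sum in \eqref{pairs} has mean at most $\pi^2\norm\gamma_\infty^2$. We use this bound for the pairs that are not unrelated. There are at most $2m(k+1)\abs{B_k}$ of them.

For an unrelated pair we take $L=z+M(z)$, as in \eqref{krein}. The resolvent identity and the inequality $\norm{G_{B'}(z)c_x}\leq\norm{G_{B'}(e')c_x}$ give
$$a_2\leq\kappa\norm{\varphi_x}^2,\qquad d_2\leq\kappa\norm{\varphi_y}^2,\qquad\abs{b_1-M_{xy}(e')}\leq\kappa\norm{\varphi_x}\norm{\varphi_y}.$$
Hence \eqref{integral} is at most
$$\pi^2\min\set{1,\ \frac{2\kappa\norm{\varphi_x}\norm{\varphi_y}}{\abs{M_{xy}(e')}}}.$$
Since $\min(1,s)\leq s^\beta$, Proposition \ref{tunnel} gives $\Exp\det\im\cG_{xy}(z)\leq C(\kappa K^k)^\beta$ for some $\beta\in(0,1]$. As $2\kappa\abs{B_k}=\Leb(A)$, the mean of \eqref{pairs} is at most
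$$C\Leb(A)^{2+\beta}+C\Leb(A)^2(k+1)/\abs{B_k}.$$
Letting $k\to\infty$ proves (1).
\end{proof}

\begin{proof}[Proof of (2)]
Let $U$ be as above, with endpoints $e_\pm$, and let $N=N_k(U)$. Fix a small $\delta\in(0,1)$. For large $k$ there is $r<k$ with
$$\delta/(K+1)<\abs{B_r}\Leb(U)\leq\delta.$$
Let $t$ have height $r+1$, and let $\cF(t)$ be generated by the potential in $B(t)$. Let $N'$ count the eigenvalues of $H_{B(t)\setminus[t]}$ in $U$, and $N''$ those of $H_{B_k\setminus B(t)}$. By \eqref{dos} and \eqref{minami},
$$c\delta-C\delta^2\leq\Prob\set{N'\geq1}\leq C\delta.$$
We fix $\delta$ so that $\set{N'=0}$ and $\set{N'\geq1}$ both have probability at least $c$.

The Schur complement of $H_k^\omega-s$ on $[t]$ has the form $V_t+\Xi'(s)+\Xi''(s)$. Here $\Xi'$ depends only on the potential in $B(t)\setminus[t]$, and $\Xi''$ only on the potential outside $B(t)$. By Lemma \ref{apriori}, each of $\norm{\Xi'(e_\pm)}$ and $\norm{\Xi''(e_\pm)}$ exceeds $T$ with probability at most $C/T$. The number of negative eigenvalues is additive under Schur complementation. Hence $\abs{N-N'-N''}\leq m$, and $N=N'+N''$ when the Schur complement is positive at both $e_+$ and $e_-$.

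Let $\Omega_T\in\cF(t)$ be the event that $V_t\geq3T$ and $\norm{\Xi'(e_\pm)}\leq T$. For a large fixed $T$ we have, on $\Omega_T$,
$$\big|\Exp[N\mid\cF(t)]-N'-\Exp N''\big|\leq Cm/T\leq1/4.$$
The potential $V_t$ is independent of $N'$ and $\Xi'$. So, for large fixed $T$, the events $\Omega_T\cap\set{N'=0}$ and $\Omega_T\cap\set{N'\geq1}$ both have probability bounded below. The values of $\Exp[N\mid\cF(t)]$ on these two events differ by at least $1/2$. Thus $\Var\Exp[N\mid\cF(t)]\geq c$.

The $\sigma$-algebras $\cF(t)$ of the vertices of height $r+1$ are independent. Bessel's inequality now gives
$$\Var N\geq\sum_t\Var\Exp[N\mid\cF(t)]\geq cK^{k-r-1}\geq c\Leb(A).\qedhere$$
\end{proof}

\begin{proof}[Proof of (3)]
Let $\psi_i$ be the normalized eigenfunctions. Spectral averaging \cite{SiW} states that, when all other variables are fixed, the average over $\omega(x)$ of the measure $\sum_i\abs{\psi_i(x)}^2\delta(e_i^{\omega,k})$ is at most $\norm\gamma_\infty\Leb$. Applying this at the sites of $[o]$, and then Markov's inequality, shows that the expected number of violations of the upper bound is at most $Cs^{-1}\abs{B_k}\Leb(U)$.

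For the lower bound, fix $x$ and let $E$ lie outside the finite spectrum of $H_{B_k\setminus\set x}$. The vector $\delta_x-G_{B_k\setminus\set x}(E)c_x$ does not depend on $\omega(x)$. Any eigenfunction with eigenvalue $E$ is a multiple of it, and so is $G_k(E)\delta_x$ when $E$ is not an eigenvalue. Insert $1=\sum_x\abs{\psi_i(x)}^2$ and apply spectral averaging at each $x$. This bounds the expected number of violations by
$$\norm\gamma_\infty\sum_{x\in B_k}\int_U\Prob\set{\norm{G_k(E)\delta_x}^2>s\abs{B_k}\abs{G_k(x,o;E)}^2}dE.$$
By Proposition \ref{root} this is at most $Cs^{-\beta}\abs{B_k}\Leb(U)$. Finally, $\abs{B_k}\Leb(U)\leq C\,\Exp N_k(U)$ by \eqref{dos}.
\end{proof}

\appendix
\section{Poisson statistics at strong disorder or large energy}

We prove Theorem \ref{poisson} by combining the fractional moment method of \cite{AM} with Minami's scheme \cite{Mi}, in the form given in \cite{K}.

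\medskip
\emph{Step 1: decay of the Green function.}
Let $\im z>0$, let $B\subset B_k$, and put $\vartheta=\sqrt2(K+m)\abs{z+i\sigma}^{-1/2}$. For $z$ close to $e$, the hypothesis gives $\vartheta\leq\vartheta_0<K^{-6}$.

For $y\neq x$ we can write $G_B(x,y;z)=b/(\omega(y)-\alpha)$, where $\im\alpha>0$ and $b,\alpha$ do not depend on $\omega(y)$. By Jensen's inequality and \eqref{logmean},
$$\Exp\abs{\frac{\omega-z}{\omega-\alpha}}^{1/2}\geq\frac{\abs{z+i\sigma}^{1/2}}{\abs{\alpha+i\sigma}^{1/2}}.$$
The function $(i(\omega-\alpha))^{-1/2}$ is bounded and holomorphic for $\im\omega\leq0$, with argument in $[-\pi/4,\pi/4]$. The Poisson formula for its real part gives
$$\Exp\abs{\omega-\alpha}^{-1/2}\leq\sqrt2\,\abs{\alpha+i\sigma}^{-1/2}.$$
Let $f(y)=\Exp\abs{G_B(x,y;z)}^{1/2}$. We apply these two bounds to the equation
$$(\omega(y)-z)G_B(x,y;z)=-\sum_{y'\sim y}G_B(x,y';z)$$
and obtain $f(y)\leq\vartheta\max_{y'\sim y}f(y')$ for $y\neq x$. The second bound also gives $f(x)\leq(2/\sigma)^{1/2}$. Therefore
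\begin{equation}\label{fm}
\Exp\abs{G_B(x,y;z)}^{1/2}\leq C\vartheta_0^{\operatorname{dist}(x,y)}.
\end{equation}

\medskip
\emph{Step 2: decoupling.}
Let $r=\lfloor k/2\rfloor$. For $t$ of height $r$, let $\xi_{k,t}$ be the process of eigenvalues of $H_{B(t)}$, centered at $e$ and multiplied by $\abs{B_k}$. These processes are independent. Let $\widetilde\xi_k$ be their sum.

Fix $z$ with $\im z>0$ and put $z_k=e+z/\abs{B_k}$. For $x\in B(t)$, the resolvent identity gives
$$\abs{G_k(x,x;z_k)-G_{B(t)}(x,x;z_k)}\leq(\im z_k)^{-3/2}\sum_{y\in[t]}\abs{G_{B(t)}(x,y;z_k)}^{1/2}.$$
If $x$ has height at most $r/2$, then by \eqref{fm} the mean of the right side is $O(K^{3k/2}\vartheta_0^{k/4})$, which tends to zero. The remaining sites form a vanishing fraction of $B_k$, and $\Exp\im G_B(x,x;z_k)\leq1/\sigma$ for all $B$ and $x$. Averaging over $x$, we conclude that
\begin{equation}\label{same}
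\lim_{k\to\infty}\Exp\abs{\int\phi\,d\xi_k^{\omega,e}-\int\phi\,d\widetilde\xi_k}=0
\end{equation}
for $\phi(s)=\im(s-z)^{-1}$. These functions span a dense subspace of $L^1(\Real)$, and both intensity measures are at most $\norm\gamma_\infty\Leb$. Hence \eqref{same} holds for all $\phi\in L^1(\Real)$.

\medskip
\emph{Step 3: the Poisson limit.}
Let $A$ be a bounded Borel set. By \eqref{dos} and \eqref{minami},
\begin{gather*}
\max_t\Exp\xi_{k,t}(A)=O(K^{r-k}),\qquad\sum_t\Exp\xi_{k,t}(A)\to\eta(e)\Leb(A),\\
\sum_t\Exp\big[\xi_{k,t}(A)(\xi_{k,t}(A)-1)\big]=O(K^{r-k}).
\end{gather*}
By Grigelionis' theorem (see \cite[Section 2]{K}), these three conditions imply that $\widetilde\xi_k$ converges to the Poisson process of intensity $\eta(e)\Leb$. By \eqref{same}, so does $\xi_k^{\omega,e}$. \qed

\end{document}
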